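\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\prim}{\operatorname{Prim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Semiprojectivity for type I and ASH-algebras]{Semiprojectivity for type I and \\ approximately subhomogeneous $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the projective $C^*$-algebras of type I, the semiprojective quasidiagonal $C^*$-algebras of type I, and the semiprojective ASH-algebras. In each case they are exactly the algebras which admit arbitrarily small deformation retractions onto one-dimensional NCCW complexes (contractible ones in the projective case). They can also be recognized by local connectivity properties of their spaces of finite-dimensional representations. This extends Enders' theorem on subhomogeneous $C^*$-algebras, whose two descriptions are shown to fail once the dimensions of the irreducible representations are unbounded. On the way we prove that every separable type I $C^*$-algebra of stable rank one is a direct limit of one-dimensional NCCW complexes.
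\end{abstract}

\maketitle

\section{Introduction}

Semiprojective $C^*$-algebras are the non-commutative counterparts of absolute neighborhood retracts (\cite{Bla85}). They are useful because approximate homomorphisms out of them can be corrected, but there are few classes of $C^*$-algebras in which all semiprojective members are known. Building on work of Chigogidze and Dranishnikov (\cite{CD10}), S{\o}rensen and Thiel proved that $\C(X)$ is semiprojective exactly when $X$ is an ANR of dimension at most one (\cite{ST12}). Enders then settled the subhomogeneous case (\cite[Theorem 5.1.2]{End14}). He gave one description in terms of the spaces $\prim_n(A)$ of $n$-dimensional irreducible representations, and another in which $A$ is obtained from a one-dimensional non-commutative CW-complex (1-NCCW) by attaching a sequence of edges. His proof is an induction on the largest dimension of an irreducible representation, and we know of no extension to algebras for which this dimension is unbounded.

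Here we treat all quasidiagonal $C^*$-algebras of type I, in particular all CCR algebras, and all locally subhomogeneous $C^*$-algebras, in particular all ASH-algebras. Theorem \ref{main} shows that such an algebra is semiprojective if and only if it can be deformed onto 1-NCCW subalgebras by arbitrarily small homotopies. It also gives a criterion in terms of matrices. For a separable quasidiagonal type I algebra $A$, semiprojectivity is equivalent to the following three conditions: $A$ has stable rank one, its approximate finite-dimensional representations are close to exact ones, and the spaces $\Hom(A,\M_N)$ are locally path connected and locally simply connected, uniformly in $N$. Since projective algebras are quasidiagonal, we obtain a characterization of the projective type I algebras with no further hypothesis.

The change in form from Enders' theorem is necessary. We construct two algebras, all of whose irreducible representations are finite-dimensional, which have the same primitive ideal space and the same dimension function. One is not semiprojective. The other is projective, but it does not arise from Enders' construction, even when edges of unbounded size are allowed.

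We do not characterize the semiprojective type I algebras which fail to be quasidiagonal, such as the Toeplitz algebra. We do show that they satisfy all of Enders' conditions on the spaces $\prim_n(A)$. As a result, $\C(X)$ is a direct limit of semiprojective type I algebras only if $\dim X\leq 1$. This answers the type I version of the question whether every separable nuclear $C^*$-algebra is a limit of nuclear semiprojective ones (see \cite{STW25}). The nuclear version is not decided by our methods.\\

\noindent
Section \ref{sec prelim} collects the results we use. In section \ref{sec lifting} we prove a non-commutative version of Hanner's domination theorem for ANRs. We then show that non-zero index maps between quasidiagonal quotients of a semiprojective algebra are already visible in subhomogeneous quotients, and deduce the bound $\dim\prim_n(A)\leq 1$. Section \ref{sec ext} deals with extensions by continuous trace algebras and identifies the separable type I algebras of stable rank one as limits of 1-NCCWs. These results are combined in section \ref{sec structure}, which contains the main theorem, its consequences and the two examples.

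\section{Preliminaries}\label{sec prelim}

Homomorphisms are $^*$-homomorphisms and need not be unital. If $B$ is a quotient of $A$, then $\|a\|_B$ is the norm of the image of $a\in A$ in $B$. We refer to \cite{Bla06} for type I algebras, to \cite{BO08} for quasidiagonality and to \cite{Bla98} for $KK$-theory.

\subsection{Semiprojective $C^*$-algebras}

A separable $C^*$-algebra $A$ is \emph{projective} if every homomorphism $A\to D/J$ lifts to $D$. It is \emph{semiprojective} if, for ideals $J_1\subseteq J_2\subseteq\cdots$ in $D$, every homomorphism $A\to D/\overline{\bigcup J_n}$ lifts to some $D/J_n$. It is \emph{weakly semiprojective} if every homomorphism $A\to\prod D_k/\bigoplus D_k$ lifts to $\prod D_k$, and \emph{matricially semiprojective} if this holds whenever the $D_k$ are matrix algebras. Each of these properties implies the next. Semiprojectivity passes to unitizations (\cite{Lor97}), and $A$ is projective if and only if it is semiprojective and contractible (\cite[Corollary 5.2]{Bla16}).

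For separable $A$ we fix a generating sequence $(a_j)$ with $\|a_j\|\to0$, and for contractive linear maps $\varphi,\psi\colon A\to D$ we put
\[d(\varphi,\psi)=\sup_j\|\varphi(a_j)-\psi(a_j)\|.\]
This is a complete metric for the point-norm topology on $\Hom(A,D)$. For each $a\in A$ the map $\varphi\mapsto\varphi(a)$ is uniformly continuous on $\Hom(A,D)$, with a modulus independent of $D$. Hence the choice of generators will not matter.

\begin{theorem}[{\cite[Theorem 4.1, Corollary 4.2]{Bla16}}]\label{close}
Let $A$ be semiprojective. For every $\epsilon>0$ there is $\delta>0$ such that the following hold for all $D$.
\begin{enumerate}
\item If $\pi\colon D\to E$ is surjective, $\psi\in\Hom(A,D)$, $\varphi\in\Hom(A,E)$ and $d(\pi\psi,\varphi)<\delta$, then $\varphi$ has a lift within $\epsilon$ of $\psi$.
\item Any two points of $\Hom(A,D)$ at distance less than $\delta$ are joined by a path of diameter less than $\epsilon$.
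\end{enumerate}
\end{theorem}

We call a separable algebra \emph{uniformly connected} if for every $\epsilon$ there is a $\delta$ as in (2). An algebra is \emph{locally approximated} by a family of subalgebras if each of its finite subsets lies arbitrarily close to a member of the family. It is \emph{locally subhomogeneous} if it is locally approximated by subhomogeneous subalgebras.

\begin{lemma}\label{wsp}
Let $A$ be weakly semiprojective. Suppose that $D$ is locally approximated by a family of subalgebras, or that $D$ is the direct limit of a sequence of algebras. Then every homomorphism $\varphi\colon A\to D$ is a limit of homomorphisms which factor through these algebras.
\end{lemma}

\begin{proof}
In the first case choose members $D_k$ of the family with $\operatorname{dist}(\varphi(a),D_k)\to0$ for all $a$. In the second let $(D_k)$ be the given sequence. In both cases $\varphi$ induces a homomorphism to $\prod D_k/\bigoplus D_k$, and the coordinates of a lift converge to $\varphi$.
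\end{proof}

\subsection{One-dimensional subhomogeneous $C^*$-algebras}

We write $q_n\colon A\to A_{\leq n}$ for the maximal $n$-subhomogeneous quotient of $A$ and $\prim_{\leq n}(A)$ for its primitive ideal space. The space $\prim_n(A)$ is the spectrum of the $n$-homogeneous ideal $\ker(A_{\leq n}\to A_{\leq n-1})$. A separable subhomogeneous algebra $A$ is called \emph{one-dimensional} if $\dim\prim_n(A)\leq1$ for all $n$. This class is closed under ideals and quotients. By the countable sum theorem of dimension theory it is also closed under extensions.

A \emph{1-NCCW} is an algebra of the form
\[B=\{(f,g)\in\C([0,1],F)\oplus G: f(0)=\beta_0(g),\ f(1)=\beta_1(g)\},\]
where $\beta_0,\beta_1\colon G\to F$ are homomorphisms of finite-dimensional algebras. The simple summands of $G$ and $F$ are its vertices and edges. A homomorphism into $B$ consists of a representation for each vertex and a path of representations for each edge, the endpoints of the paths being determined by the vertices. The algebra $B$ is finitely generated and semiprojective (\cite{ELP98}). It has stable rank one, and $K_0(B)\subseteq K_0(G)$ is free.

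We say that $A$ satisfies condition $(E_n)$ if the following two statements hold.
\begin{itemize}
\item The one-point compactification $\alpha\prim_n(A)$ is an ANR of dimension at most $1$.
\item Let $R_n\colon\prim_{\leq n}(A)\to 2^{\prim_{\leq n-1}(A)}$ send $z\in\prim_{\leq n-1}(A)$ to $\{z\}$, and each point of a component $X$ of $\prim_n(A)$ to $\overline X\setminus X$. Then $R_n$ has finite values, and $\{z:R_n(z)\subseteq Z\}$ is closed for every closed set $Z$.
\end{itemize}
If moreover $\alpha\prim_n(A)$ is an AR, we say that $A$ satisfies $(E_n^+)$.

\begin{theorem}[{\cite[Theorem 5.1.2, Corollary 5.2.1]{End14}}]\label{enders}
A separable subhomogeneous algebra $A$ is semiprojective (resp.\ projective) if and only if it satisfies $(E_n)$ (resp.\ $(E_n^+)$) for all $n$. In this case $\id_A$ is a limit of retractions onto 1-NCCW subalgebras.
\end{theorem}

\begin{theorem}[\cite{ENST20}]\label{enst}
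Let $A$ be separable and locally approximated by one-dimensional subhomogeneous subalgebras. Then $A$ is locally approximated by 1-NCCW subalgebras, and it is a direct limit of 1-NCCWs.
\end{theorem}

For a unital one-dimensional subhomogeneous algebra the first statement is \cite[Theorem C]{ENST20}, since the one-dimensional cell complexes of that paper are 1-NCCWs. The non-unital case follows because the kernel of a character of a 1-NCCW is again a 1-NCCW. The second statement follows from the first by \cite[Theorem 3.9]{Thi11}.

\begin{lemma}\label{invert}
Let $I$ be a one-dimensional subhomogeneous ideal in a unital $C^*$-algebra $D$. Then every invertible element of $\M_m(D/I)$ lifts to an invertible element of $\M_m(D)$. In particular $K_1(D)\to K_1(D/I)$ is surjective.
\end{lemma}

\begin{proof}
We may take $m=1$. Lifting along a finite composition series, we may also assume that $I$ is homogeneous. Then $I\cong\C_0(X,\M_n)$ with $\dim X\leq1$, by \cite[Lemma 2.3.10]{End14}. An element $x\in D$ which is invertible modulo $I$ defines a function in $\mathcal M(I)=\C_b(X,\M_n)$ which has a bounded inverse outside a relatively compact open set $U$. As $GL_n(\mathbb C)$ is a connected manifold and $\dim X\leq1$, the restriction of this function to $X\setminus U$ extends to a map $X\to GL_n(\mathbb C)$ (\cite[Section III.9]{Bor67}). So after adding an element of $I$, the element $x$ is invertible in $D/I\oplus\mathcal M(I)$, and therefore in the unital subalgebra $D$.
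\end{proof}

\begin{lemma}\label{qd}
Let $E\subseteq\mathcal B(\ell^2)$ be a separable $C^*$-algebra containing $1$ and $\K$. If $E/\K$ is one-dimensional subhomogeneous and the index map $K_1(E/\K)\to\mathbb Z$ vanishes, then $E$ is a quasidiagonal set of operators.
\end{lemma}

\begin{proof}
Quasidiagonality is a local property, so by Theorem \ref{enst} we may assume that $B=E/\K$ is a 1-NCCW. As $K_0(B)$ is free, the UCT shows that the extension is zero in $\operatorname{Ext}(B)$. By Voiculescu's theorem it is conjugate to a split extension by a unitary of the Calkin algebra. This unitary lifts to an isometry or a coisometry. Hence, after adding a finite-dimensional summand to $\ell^2$, we have $E\oplus0\subseteq\varrho(B)+\K$ for some representation $\varrho$ of $B$. All representations of subhomogeneous algebras are quasidiagonal, and the claim follows.
\end{proof}

\section{Lifting problems for semiprojective $C^*$-algebras}\label{sec lifting}

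\subsection{Deformations which preserve semiprojectivity}

Hanner showed that a space is an ANR if it is dominated by ANRs through arbitrarily small homotopies (\cite{Han51}). We prove the analogous statement for $C^*$-algebras.

\begin{definition}
A separable $C^*$-algebra $A$ is finely dominated by a class $\mathcal P$ if for every $\epsilon>0$ there is a path of diameter less than $\epsilon$ in $\Hom(A,A)$ from $\id_A$ to a homomorphism which factors through a member of $\mathcal P$.
\end{definition}

Lifting homotopies asymptotically by means of quasicentral approximate units is a known technique, see \cite{CS23} and, for the use of mapping cylinders, \cite{Shu25}. We need a version with norm control.

\begin{lemma}\label{cylinder}
Let $A$ be weakly semiprojective, $\pi\colon D\to E$ a surjection of separable $C^*$-algebras, $(\varphi_t)_{t\in[0,1]}$ a path in $\Hom(A,E)$ and $\psi$ a lift of $\varphi_0$. Then there are $\psi_k\in\Hom(A,D)$ with $\pi\psi_k\to\varphi_1$ and
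\[\limsup_k\|\psi_k(a)-b\|\leq\max\Big\{\|\psi(a)-b\|,\ \max_t\|\varphi_t(a)-\pi(b)\|\Big\}\]
for all $a\in A$ and $b\in D$.
\end{lemma}

\begin{proof}
Let $(e_k)$ be a quasicentral approximate unit for $J=\ker\pi$. The formula $g\otimes b\mapsto(g(1-e_k)b)_k$ defines a homomorphism $\C([0,1],D)\to\prod D/\bigoplus D$ which vanishes on $\C_0((0,1],J)$. It therefore induces a homomorphism $\Theta$ on the quotient
\[Z=\{(b,f)\in D\oplus\C([0,1],E):f(0)=\pi(b)\}.\]
The element $\Theta(b,\pi(b))$ is the constant sequence $b$, and $\pi$ maps $\Theta(b,f)$ to the constant sequence $f(1)$. Let $(\psi_k)$ be a lift of $a\mapsto\Theta(\psi(a),(\varphi_t(a))_t)$. Then $\pi\psi_k\to\varphi_1$, and the estimate holds because $\Theta$ is contractive.
\end{proof}

\begin{theorem}\label{hanner}
A separable $C^*$-algebra which is finely dominated by semiprojective $C^*$-algebras is semiprojective.
\end{theorem}

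\begin{proof}
Call the algebra $A$. Since $\id_A$ is a limit of maps factoring through semiprojective algebras, each homomorphism $A\to\prod D_k/\bigoplus D_k$ is a limit of liftable ones. A diagonal argument shows that it lifts, so $A$ is weakly semiprojective.

Next, let $(h_t)$ be a path of diameter less than $\epsilon$ from $\id_A$ to $\beta\alpha$, where $\alpha\colon A\to P$, $\beta\colon P\to A$ and $P$ is semiprojective. If $\varphi,\psi\in\Hom(A,D)$ are close enough, with a bound independent of $D$, then Theorem \ref{close} joins $\varphi\beta$ to $\psi\beta$ by a path whose composition with $\alpha$ has diameter less than $\epsilon$. Together with $(\varphi h_t)$ and $(\psi h_t)$ this gives a path from $\varphi$ to $\psi$ of diameter less than $3\epsilon$. So $A$ is uniformly connected. Choose $\delta_i\to0$ such that $\delta_i$ works for $\epsilon=2^{-i}$.

Now let $\varphi\colon A\to D/\overline{\bigcup J_n}$ be given, where as usual $D$ may be taken separable. By Lemma \ref{wsp} there are $n$ and $\psi_1\colon A\to D/J_n$ with $d(\pi\psi_1,\varphi)<\delta_1$, where $\pi$ is the quotient map. Suppose that $\psi_i\colon A\to D/J_n$ satisfies $d(\pi\psi_i,\varphi)<\delta_i$. Join $\pi\psi_i$ to $\varphi$ by a path of diameter less than $2^{-i}$ and apply Lemma \ref{cylinder} with $a=a_j$ and $b=\psi_i(a_j)$. We obtain $\psi_{i+1}\colon A\to D/J_n$ with
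\[d(\psi_{i+1},\psi_i)<2^{-i}\quad\text{and}\quad d(\pi\psi_{i+1},\varphi)<\delta_{i+1}.\]
The limit of the $\psi_i$ lifts $\varphi$.
\end{proof}

The last step should be compared with \cite[Proposition 5.1]{OT23}, which deduces semiprojectivity from weak semiprojectivity and $\ell$-openness.

\begin{corollary}\label{quotient}
If $A$ is semiprojective and $A_{\leq n}$ is one-dimensional, then $A_{\leq n}$ is semiprojective.
\end{corollary}

\begin{proof}
By Theorem \ref{enst}, Lemma \ref{wsp} and Theorem \ref{close}, there are arbitrarily small paths from $q_n$ to homomorphisms with values in 1-NCCW subalgebras of $A_{\leq n}$. All homomorphisms $A\to A_{\leq n}$ factor through $q_n$, so $A_{\leq n}$ is finely dominated by 1-NCCWs.
\end{proof}

\subsection{Detecting index maps in finite dimensions}

We use two facts from $KK$-theory. Let $B$ be separable, unital and nuclear, and let $Y$ be compact and metrizable. Let $\gamma\colon B\to\mathcal B(\ell^2)\subseteq\mathcal M(\C(Y)\otimes\K)$ be a faithful representation of infinite multiplicity such that $1-\gamma(1)$ has infinite rank. Then $\gamma$ is absorbing (\cite{Kas80}). Consequently every class in $KK(B,\C(Y))$ is given by a Cuntz pair $(\varphi,\gamma)$, where $\varphi\colon B\to\mathcal M(\C(Y)\otimes\K)$ agrees with $\gamma$ modulo $\C(Y)\otimes\K$. Secondly, if a Cuntz pair $(\varphi,\psi)$ represents zero, then there are unitaries $w_k$ in the unitization of $\C(Y)\otimes\K(\ell^2\oplus\ell^2)$ with $\Ad(w_k)(\varphi\oplus\gamma)\to\psi\oplus\gamma$ (\cite[Theorem 3.8]{DE01}).

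In the next proof we compress Cuntz pairs to finite-dimensional subspaces. This idea goes back to Dadarlat and Eilers. A closely related result is Bunke's theorem that the group completions of the representation spaces of a nuclear, quasidiagonal, semiprojective algebra compute its $E$-theory (\cite{Bun26}). For our purpose it is essential to keep track of the quotients involved.

\begin{lemma}\label{detect}
Let $A$ be unital and semiprojective, and let $A\to B'\xrightarrow{p}B$ be surjections onto quasidiagonal type I algebras. Suppose that $x\in\M_m(A)$ is invertible over $B$ and that its class in $K_1(B)$ does not come from $K_1(B')$. Then there is a sequence of surjections $A\to C_k'\to C_k$ such that
\begin{enumerate}
\item each $C_k'$ is subhomogeneous and $\limsup_k\|a\|_{C_k'}\leq\|a\|_{B'}$ for all $a\in A$,
\item $x$ is invertible over $C_k$ and its class in $K_1(C_k)$ does not come from $K_1(C_k')$.
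\end{enumerate}
\end{lemma}

\begin{proof}
The suspension of $\ker p$ is of type I, hence $KK$-equivalent to a separable commutative algebra. Compose the boundary class of the extension $0\to\ker p\to B'\to B\to0$ with such an equivalence and with the inclusion into the unitization. This gives a compact metrizable space $Y$ and a class $\kappa\in KK(B,\C(Y))$ with
\[p^*\kappa=0\quad\text{and}\quad\kappa_*[x]\neq0\text{ in }K_1(\C(Y)).\]
Choose representations $\gamma$ of $B$ and $\gamma'$ of $B'$ as above, and write $\kappa=[\varphi,\gamma]$. We regard $\varphi,\gamma,\gamma'$ as maps on $A$. Since $p^*\kappa=0$, there are unitaries $w_k$ as above with $\Ad(w_k)(\varphi\oplus\gamma')\to\gamma\oplus\gamma'$.

Both $\gamma$ and $\gamma'$ are quasidiagonal representations. Choose finite rank projections $P_k$ and $P_k'$ which increase to $1$ and asymptotically commute with $\gamma$ and $\gamma'$, respectively. They form approximate units for $\C(Y)\otimes\K$. So $P_k$ also asymptotically commutes with $\varphi$, and after passing to a subsequence of the projections we have $\|[w_k,P_k\oplus P_k']\|\to0$. The compressions of $w_k$ are then asymptotically equal to unitaries $v_k$. By weak semiprojectivity, the compressions of $\varphi,\gamma,\gamma'$ are asymptotically equal to homomorphisms
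\[\varphi_k\colon A\to\C(Y)\otimes P_k\K P_k,\qquad\gamma_k\colon A\to P_k\K P_k,\qquad\gamma_k'\colon A\to P_k'\K P_k'.\]
The distance between $\varphi_k\oplus\gamma_k'$ and $\Ad(v_k^*)(\gamma_k\oplus\gamma_k')$ tends to zero. By Theorem \ref{close} they are joined, for large $k$, by homotopies $H_k\colon A\to\C([0,1]\times Y,\M_{N_k})$ whose diameters tend to zero. Put $C_k'=H_k(A)$ and $C_k=\varphi_k(A)$. Then (1) holds.

Since $\limsup_k\|\varphi_k(a)\|\leq\|a\|_B$, the element $x$ is invertible over $C_k$ for large $k$. The same holds over $\gamma_k(A)$. Write $\tilde\varphi(x)=\varphi(x)+1-\varphi(1)$, and similarly for the other maps. The class $\kappa_*[x]$ is represented by $\tilde\varphi(x)\tilde\gamma(x)^{-1}\in1+\M_m(\C(Y)\otimes\K)$. This element is the norm limit of $\tilde\varphi_k(x)\tilde\gamma_k(x)^{-1}$, and $\tilde\gamma_k(x)$ is constant on $Y$. Hence $[\tilde\varphi_k(x)]=\kappa_*[x]\neq0$ for large $k$.

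On the other hand, the two ends of $H_k$ induce the same map $K_1(C_k')\to K_1(\C(Y))$. The second end is conjugate to a map with finite-dimensional image, so this map is zero. As $\gamma_k'$ also has finite-dimensional image, the composition $K_1(C_k')\to K_1(C_k)\to K_1(\C(Y))$ is zero. This proves (2), after discarding finitely many $k$.
\end{proof}

\subsection{The dimension of the spectrum}

In \cite{ST12} and \cite{End14} the dimension is bounded by lifting small circles to the Toeplitz algebra $\mathcal T$ and observing that such lifts cannot exist. We begin in the same way. For a type I algebra, however, such a lift is not in itself contradictory. We will combine two lifts of opposite index and apply Lemma \ref{detect}.

\begin{theorem}\label{dimension}
Let $A$ be semiprojective, and either of type I or locally subhomogeneous. Then $\dim\prim_n(A)\leq1$ for all $n$. Consequently each $A_{\leq n}$ is semiprojective, and $A$ satisfies $(E_n)$ for all $n$.
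\end{theorem}

\begin{proof}
The last sentence follows from the dimension bound by Corollary \ref{quotient} and Theorem \ref{enders}. To prove the bound we may assume that $A$ is unital. Call $\tau\in\prim_n(A)$ \emph{singular} if it has no neighborhood in $\prim_n(A)$ of dimension at most $1$. The remaining points form an open subset of dimension at most $1$, so we must show that there are no singular points.

Let $\tau\colon A\to\M_n$ be singular. By \cite[Corollary 2.3.9]{End14} the space $\alpha\prim_n(A)$ is locally connected. Hence $\tau$ has arbitrarily small neighborhoods which are Peano continua (\cite[Theorem 8.10]{Nad92}). Each of them contains a circle, for otherwise it would be a dendrite and have dimension at most $1$. By local triviality of the homogeneous ideal of $A_{\leq n}$, these circles give surjections $\gamma\colon A\to\C(S^1,\M_n)$ arbitrarily close to the constant map $\tau$. Consider the two quotient maps $\mathcal T\to\C(S^1)$ which send the shift $S$ to $z$ and to $\overline z$. The constant map lifts along both. By Theorem \ref{close} we may therefore choose $\gamma$ with two unital lifts
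\[\pi_+,\pi_-\colon A\to\M_n(\mathcal T),\]
as close to $\tau\otimes1$ as we wish.

The algebra $\pi_+(A)$ contains a Fredholm operator of non-zero index. If $A$ is locally subhomogeneous, then some subhomogeneous subalgebra of $\pi_+(A)$ contains one too. This is impossible, because that subalgebra generates a finite von Neumann algebra, in which the kernel and cokernel projections of every element are equivalent.

Now let $A$ be of type I. We first choose $\tau$ more carefully. The quotient of $A$ by the intersection of the kernels of all singular representations, of all dimensions, contains a non-zero abelian element. So there is $a\geq0$ in $A$ which has rank at most $1$ in every singular representation, and rank exactly $1$ in some singular $\tau\colon A\to\M_n$. Choose $b_1,\dots,b_n\in A$ such that $c=\sum_ib_iab_i^*$ satisfies $\tau(c)=1$. Then
\begin{equation}\label{rank}
\operatorname{rank}\sigma(c)\leq n\quad\text{for every singular }\sigma.
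\end{equation}
For this $\tau$, choose $\gamma$ and $\pi_\pm$ with $\|1-\pi_\pm(c)\|<1$. Put $B=\C(S^1,\M_n)$ and $B'=(\pi_+\oplus\pi_-)(A)$. The algebra $B'$ is contained in $\M_n(C^*(S\oplus S^*)+\K)$. It is quasidiagonal because $S\oplus S^*$ is a compact perturbation of a unitary. The kernel of $B'\to B$ consists of compact operators and so has discrete spectrum. By Lemma \ref{invert} there is $x\in A$ which is invertible in $B'_{\leq n}$ and satisfies $\gamma(x)=z\cdot1_n$. Since $\pi_+(x)$ has non-zero index, the class of $x$ in $K_1(B)$ does not come from $K_1(B')$.

Let $C_k'\to C_k$ be given by Lemma \ref{detect}. For large $k$ the element $c$ is invertible in $C_k'$. Moreover $x$ is invertible in $(C_k')_{\leq n}$ for large $k$. Otherwise there would be unital representations $\sigma_k$ of infinitely many $C_k'$, of a fixed dimension at most $n$, with $\det\sigma_k(x)=0$. A limit point of these representations of $A$ would factor through $B'_{\leq n}$ by \ref{detect}(1), contrary to the choice of $x$.

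Fix a large $k$ and let $I$ be the kernel of $C_k'\to C_k\oplus(C_k')_{\leq n}$. Then $x$ is invertible modulo $I$. Every irreducible representation of $I$ extends to a representation $\sigma$ of $A$ of dimension greater than $n$ with $\sigma(c)$ invertible. By \eqref{rank} it is not singular. So $I$ is one-dimensional, and by Lemma \ref{invert} the image of $x$ in $C_k$ lifts to an invertible element of $C_k'$. This contradicts \ref{detect}(2).
\end{proof}

\begin{corollary}\label{onto}
Let $A$ be unital, semiprojective, quasidiagonal and of type I. Then $K_1(A)\to K_1(B)$ is surjective for every quasidiagonal quotient $B$ of $A$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{detect} applies with $B'=A$. The algebras $C_k'$ are one-dimensional by Theorem \ref{dimension}, so \ref{detect}(2) contradicts Lemma \ref{invert}.
\end{proof}

\section{Extensions by continuous trace $C^*$-algebras}\label{sec ext}

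\subsection{Invariant subspaces of bounded dimension}

In this subsection $E$ is a separable unital $C^*$-algebra and $I$ is a continuous trace ideal in $E$ with spectrum $X$. For $x\in X$ we write $\pi_x$ for the corresponding irreducible representation of $E$. We assume:
\begin{equation}\label{setting}
\dim X\leq1,\text{ and each }\pi_x(E)\text{ is a quasidiagonal set of operators.}
\end{equation}
The algebra $\C_b(X)$ acts centrally on $I$. A relation is said to hold \emph{over} $V\subseteq X$ if it holds after applying $\pi_x$, for each $x\in V$.

\begin{lemma}\label{pinch}
Let $y_1,\dots,y_l\in E$ be self-adjoint contractions, $e\in I$ and $\delta>0$. Then there are self-adjoint contractions $y_i'\in y_i+I$, arbitrarily close to $y_i$, and $L\in\mathbb N$ with the following property. For every $x\in X$ there is a projection $P_x$ of rank at most $L$ which commutes with all $\pi_x(y_i')$ and satisfies $\|(1-P_x)\pi_x(e)\|<\delta$.
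\end{lemma}

\begin{proof}
Let $0<\eta<1/8$ satisfy $\eta(1+4\|e\|)<\delta$. For each $x\in X$ and each finite set $\mathcal G\subset I$ there is a self-adjoint $p\in I$ which, over some neighborhood of $x$, is a projection of constant finite rank with
\begin{equation}\label{local}
\|[p,y_i]\|<\eta\ \text{ for all }i,\qquad\|(1-p)b\|<\eta\ \text{ for all }b\in\mathcal G.
\end{equation}
Indeed, quasidiagonality gives such a projection in $\pi_x(I)$. It extends to a local projection of constant rank because $I$ has continuous trace, and the estimates persist because norms of elements of $I$ are continuous on $X$.

The set $K=\{x:\|\pi_x(e)\|\geq\delta\}$ is compact. Cover it by open sets $U_1,\dots,U_r$ over which there are elements $p_1,\dots,p_r$ as in \eqref{local} for $\mathcal G=\{e\}$. As $\dim X\leq1$, we may arrange $\dim\partial U_k\leq0$. The compact set $K_0=K\cap\bigcup_k\partial U_k$ has dimension at most $0$, and the disjoint open sets $V_k=U_k\setminus\bigcup_{k'<k}\overline{U_{k'}}$ cover $K\setminus K_0$. Cover $K_0$ by finitely many disjoint open sets $W_j$ over which there are elements $q_j$ as in \eqref{local} for $\mathcal G=\{e,p_1,\dots,p_r\}$. Choose continuous functions $g_j\colon X\to[0,1]$, compactly supported in $W_j$, whose sum is $1$ on an open neighborhood $O$ of $K_0$. Choose continuous functions $f_k\colon X\to[0,1]$, compactly supported in $V_k$, whose sum is $1$ on $K\setminus O$.

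We first cut along the $q_j$, by setting
\[y_i''=y_i-\sum_jg_j\big(q_jy_i(1-q_j)+(1-q_j)y_iq_j\big).\]
Then $\|y_i''-y_i\|\leq\eta$, and $y_i''$ commutes with $q_j$ wherever $g_j=1$. The element $p_k+\sum_jg_j(q_jp_kq_j-p_k)$ is within $2\eta$ of $p_k$. Apply to it a continuous function which is $0$ below $1/3$ and $1$ above $2/3$, and call the result $p_k'$. Over $V_k$ this is a projection within $4\eta$ of $p_k$, and it lies under $q_j$ wherever $g_j=1$. Now set
\[y_i'=y_i''-\sum_kf_k\big(p_k'y_i''(1-p_k')+(1-p_k')y_i''p_k'\big).\]
Then $\|y_i'-y_i\|\leq12\eta$. In each fiber, each of the two steps replaces an operator by a convex combination of itself and a block diagonal part of it. So the $y_i'$ are self-adjoint contractions.

For $x\in O$ take $P_x=\pi_x(q_j)$, where $g_j(x)=1$. It commutes with $\pi_x(y_i'')$ and $\pi_x(p_k')$, and hence with $\pi_x(y_i')$. For $x\in K\setminus O$ take $P_x=\pi_x(p_k')$, where $f_k(x)=1$. For all other $x$ take $P_x=0$. Only finitely many ranks occur, and $\eta$ was arbitrarily small.
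\end{proof}

\begin{proposition}\label{step}
Assume \eqref{setting} and that $E/I$ is one-dimensional subhomogeneous. Then $E$ is locally approximated by one-dimensional subhomogeneous subalgebras.
\end{proposition}

\begin{proof}
By Theorem \ref{enst} we may assume that $B=E/I$ is a 1-NCCW. Let $\epsilon>0$ and self-adjoint contractions $y_1,\dots,y_l\in E$ be given. Enlarging the list, we may assume that their images generate $B$. Let $Q$ be the universal unital $C^*$-algebra generated by self-adjoint contractions $t_1,\dots,t_l$, and define $\theta\colon Q\to E$ by $\theta(t_i)=y_i$. Put $N=\theta^{-1}(I)$, so that $Q/N\cong B$. Let $h$ be strictly positive in $N$, and let $N_\delta$ be the ideal generated by $(h-\delta)_+$.

As $B$ is semiprojective, the map $Q/N_{\delta_0}\to B$ has a multiplicative section for some $\delta_0>0$. It induces sections $B\to Q/N_\delta$ for $\delta\leq\delta_0$. Let $Q_\delta\subseteq Q$ be the preimage of the range of this section. Then $Q_\delta/N_\delta\cong B$, and the algebras $Q_\delta=Q_{\delta_0}+N_\delta$ increase to a dense subalgebra of $Q$ as $\delta\to0$. Fix $\delta$ with $\operatorname{dist}(t_i,Q_\delta)<\epsilon$ for all $i$.

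Apply Lemma \ref{pinch} to $e=\theta(h)$ and $\delta/2$, and define $\theta'\colon Q\to E$ by $\theta'(t_i)=y_i'$. We may arrange $\|y_i'-y_i\|<\epsilon$ and $\|\theta'(h)-\theta(h)\|<\delta/2$. For each $x$, the representation $(1-P_x)\pi_x\theta'$ sends $h$ to an element of norm at most $\delta$, so it vanishes on $N_\delta$.

Let $H$ be the hereditary subalgebra of $I$ generated by $\theta'(N_\delta)$. Then $\pi_x(H)\subseteq P_x\pi_x(I)P_x$ for all $x$, and the spectrum of $H$ is an open subset of $X$. So $H$ is one-dimensional subhomogeneous. The algebra $\theta'(Q_\delta)$ multiplies $H$ into itself. Hence $\theta'(Q_\delta)+H$ is a $C^*$-algebra, and it is an extension of a quotient of $B$ by $H$. It is therefore one-dimensional subhomogeneous, and it contains each $y_i$ up to $2\epsilon$.
\end{proof}

\subsection{Limit structures for type I algebras}

Stable rank one for type I algebras has been studied by Brown and Pedersen (\cite{BP09}). The part of the next theorem which we need, and which we have not found in the literature, is the existence of the limit structure.

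\begin{theorem}\label{sr}
For a separable $C^*$-algebra $E$ of type I the following are equivalent:
\begin{enumerate}
\item $E$ has stable rank one.
\item $K_1(E)\to K_1(E/J)$ is surjective for every ideal $J$.
\item $E$ is a direct limit of 1-NCCWs.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are standard. Assume (2). By Theorem \ref{enst} it is enough to approximate $E$ locally by one-dimensional subhomogeneous subalgebras. Condition (2) passes to the unitization, and such an approximation passes back to $E$. So we may assume that $E$ is unital.

Fix a finite set $\mathcal G\subset E$ and $\epsilon>0$. Call an ideal $J$ \emph{good} if some one-dimensional subhomogeneous subalgebra of $E/J$ has distance less than $\epsilon$ from the image of each element of $\mathcal G$. By Theorem \ref{enst} this subalgebra can be taken to be a 1-NCCW, and hence semiprojective. So if the closed union of a chain of ideals is good, then so is some member of the chain. (By separability it suffices to consider sequences.) Suppose that $0$ is not good. By Zorn's lemma there is then a maximal ideal $J$ among those which are not good. The quotient $D=E/J$ is non-zero, so it contains a non-zero abelian element. This element generates a continuous trace ideal $I$, Morita equivalent to some $\C_0(X)$.

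We claim that $\dim X\leq1$. For every ideal $I'\subseteq I$ the map $K_0(I')\to K_0(D)$ is injective by (2). Hence $K_0(I')\to K_0(I)$ is injective and $K_1(I)\to K_1(I/I')$ is surjective. It follows that $K^1(Y')\to K^1(Y)$ is surjective for all compact sets $Y\subseteq Y'\subseteq X$. Taking determinants, we see that every map $Y\to S^1$ is homotopic to one which extends to $Y'$, and so extends itself. Thus $\dim Y'\leq1$ by \cite[Theorem VI.4]{HW48}, and the claim follows because $X$ is $\sigma$-compact.

By maximality of $J$, the image of $\mathcal G$ has distance less than $\epsilon$ from a one-dimensional subhomogeneous subalgebra of $D/I$, which we may take to contain the unit. Let $D_0\subseteq D$ be its preimage. If $\pi_x$ is infinite-dimensional, then the index map of $\pi_x(D)$ vanishes by (2), and hence so does that of $\pi_x(D_0)$. By Lemma \ref{qd}, the pair $I\subseteq D_0$ satisfies \eqref{setting}. Proposition \ref{step} now shows that $J$ is good, a contradiction.
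\end{proof}

\section{The structure of semiprojective type I and ASH-algebras}\label{sec structure}

\subsection{The main result}

The quotients of a quasidiagonal algebra need not be quasidiagonal, so Corollary \ref{onto} does not immediately give condition (2) of Theorem \ref{sr}. We get around this by perturbing the identity map along a composition series.

\begin{proposition}\label{ash}
A semiprojective, quasidiagonal $C^*$-algebra $A$ of type I is locally subhomogeneous.
\end{proposition}

\begin{proof}
We may assume that $A$ is unital. By Theorem \ref{dimension}, every subhomogeneous quotient of $A$ is one-dimensional.

First let $E$ be a quotient of $A$ which has a CCR ideal $I$ such that $E/I$ is subhomogeneous. We show that $E$ is locally subhomogeneous. If $\pi$ is an infinite-dimensional irreducible representation of $E$, then $\pi(I)=\K$, and $\pi(E)/\K$ is a subhomogeneous quotient of $A$. The index map of $\pi(E)$ vanishes by Corollary \ref{onto}, so $\pi(E)$ is quasidiagonal by Lemma \ref{qd}. Thus all primitive quotients of $E$ are quasidiagonal, and hence all its quotients are. A second application of Corollary \ref{onto} shows that $E$ satisfies condition (2) of Theorem \ref{sr}. So $E$ is locally subhomogeneous.

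Now choose a composition series $(I_\lambda)_{\lambda\leq\Lambda}$ for $A$ with CCR subquotients, indexed by a countable ordinal. Let $p_\lambda\colon A\to A/I_\lambda$ be the quotient maps. We prove the following by induction on $\lambda$.
\begin{quote}
If $\varphi\in\Hom(A,A)$ and $p_\lambda\varphi(A)$ is subhomogeneous, then $\varphi$ is a limit of endomorphisms with subhomogeneous image.
\end{quote}
The case $\lambda=0$ is trivial, and the case $\lambda=\Lambda$, $\varphi=\id_A$ proves the proposition. For the inductive step it suffices to find, for each $\delta>0$, an ordinal $\mu<\lambda$ and a homomorphism $\psi\colon A\to A/I_\mu$ with subhomogeneous image and $d(\psi,p_\mu\varphi)<\delta$. Indeed, Theorem \ref{close}(1) then lifts $\psi$ to an endomorphism close to $\varphi$, and the induction hypothesis applies to this lift.

If $\lambda=\mu+1$, then $E=p_\mu\varphi(A)$ is a quotient of $A$. Its ideal $E\cap(I_\lambda/I_\mu)$ is CCR and has a subhomogeneous quotient. So $E$ is locally subhomogeneous, and Lemma \ref{wsp} provides $\psi$.

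If $\lambda$ is a limit ordinal, then Theorem \ref{enst} and Lemma \ref{wsp} give a 1-NCCW $B\subseteq p_\lambda\varphi(A)$ and $\alpha\colon A\to B$ with $d(\alpha,p_\lambda\varphi)<\delta$. The inclusion of $B$ lifts to $\beta\colon B\to A/I_\mu$ for some $\mu<\lambda$. After increasing $\mu$ we have $d(\beta\alpha,p_\mu\varphi)<\delta$, and we take $\psi=\beta\alpha$.
\end{proof}

The next condition is a matricial form of being locally connected and containing no small circles.

\begin{definition}
The spaces $\Hom(A,\M_N)$ are uniformly locally 1-connected if for every $\epsilon>0$ there is $\delta>0$ such that, for all $N$ and for $j=0,1$, every continuous map $S^j\to\Hom(A,\M_N)$ whose image has diameter less than $\delta$ extends to a map on the $(j+1)$-ball whose image has diameter less than $\epsilon$.
\end{definition}

\begin{theorem}\label{main}
Let $A$ be a separable $C^*$-algebra which is either quasidiagonal and of type I, or locally subhomogeneous. Then the following are equivalent:
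\begin{enumerate}
\item $A$ is semiprojective (resp.\ projective).
\item The following three conditions hold:
\begin{enumerate}
\item $A$ is a direct limit of 1-NCCWs,
\item $A$ is matricially semiprojective,
\item the spaces $\Hom(A,\M_N)$ are uniformly locally 1-connected (resp.\ are in addition path connected and simply connected).
\end{enumerate}
\item $A$ satisfies $(E_n)$ (resp.\ $(E_n^+)$) for all $n$ and is finely dominated by subhomogeneous $C^*$-algebras.
\item For every $\epsilon>0$ there is a path of diameter less than $\epsilon$ in $\Hom(A,A)$ from $\id_A$ to a retraction onto a subalgebra which is a 1-NCCW (resp.\ a contractible 1-NCCW).
\end{enumerate}
For type I algebras, (2a) is equivalent to stable rank one, and the projective version holds without the assumption of quasidiagonality.
\end{theorem}

For subhomogeneous $A$ the second half of (3) is automatic, and $(1)\Leftrightarrow(3)$ is Enders' characterization.

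\begin{proof}
We treat the semiprojective version first.

$(1)\Rightarrow(2),(3)$: By Proposition \ref{ash}, $A$ is locally subhomogeneous in both cases. So $\id_A$ is a limit of endomorphisms with subhomogeneous image, by Lemma \ref{wsp}. Together with Theorems \ref{close} and \ref{dimension} this gives (3). The images of these endomorphisms are quotients of $A$ and are therefore one-dimensional. Hence Theorem \ref{enst} gives (2a). Condition (2b) is clear, and (2c) is Theorem \ref{close}(2) for the targets $\M_N$ and $\C(S^1,\M_N)$.

$(3)\Rightarrow(1)$: An endomorphism with subhomogeneous image factors through some $A_{\leq n}$, which is semiprojective by Theorem \ref{enders}. Apply Theorem \ref{hanner}.

$(2)\Rightarrow(1)$: We first observe that Theorem \ref{close}(2) holds for $A$ if the targets are restricted to 1-NCCWs. Given two close homomorphisms into a 1-NCCW, subdivide the edges so finely that both vary little along each piece. By (2c) for $j=0$ we can join them by small paths at the vertices and at the subdivision points. Over each piece of an edge this defines a map of small diameter on the boundary of a square. We fill it in using (2c) for $j=1$. All estimates are independent of the 1-NCCW.

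Write $A=\varinjlim B_k$ with 1-NCCWs $B_k$ and canonical maps $\iota_k\colon B_k\to A$. As $A$ is nuclear, the canonical homomorphism $A\to\prod B_k/\bigoplus B_k$ has a completely positive contractive lift $(\psi_k)$, and $\iota_k\psi_k\to\id_A$. Let $\eta_k$ be the supremum of $d(\varrho\psi_k,\Hom(A,\M_N))$ over all $N$ and all representations $\varrho\colon B_k\to\M_N$. For any choice of representations $\varrho_k$ of $B_k$ the sequence $(\varrho_k\psi_k)$ is asymptotically multiplicative. So (2b) implies $\eta_k\to0$.

Subdivide the edges of $B_k$ so that $\psi_k$ varies by less than $1/k$ along each piece. At the vertices and subdivision points choose representations of $A$ within $\eta_k+1/k$ of $\psi_k$. For large $k$ we can join these by small paths along the pieces, using (2c). This yields homomorphisms $\varphi_k\colon A\to B_k$ with $d(\varphi_k,\psi_k)\to0$, so that $\iota_k\varphi_k\to\id_A$.

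The distance between $\varphi_k$ and $\varphi_{k+1}$, viewed as maps into $B_l$, converges to $d(\iota_k\varphi_k,\iota_{k+1}\varphi_{k+1})$ as $l\to\infty$. By the first observation, $\iota_k\varphi_k$ and $\iota_{k+1}\varphi_{k+1}$ are therefore joined by paths whose diameters tend to $0$. Concatenating these paths for $k\geq k_0$, we get a path from $\iota_{k_0}\varphi_{k_0}$ to $\id_A$, whose diameter tends to $0$ as $k_0\to\infty$. Theorem \ref{hanner} shows that $A$ is semiprojective.

$(1)\Rightarrow(4)$: By Theorem \ref{close} it suffices to find, for each $\delta>0$, a retraction onto a 1-NCCW which is within $\delta$ of $\id_A$. By (3) there is a path $(h_t)$ of diameter less than $\delta$ from $\id_A$ to a map $\beta q_n$, where $\beta\colon A_{\leq n}\to A$. It induces a path $(\overline h_t)$ of endomorphisms of $A_{\leq n}$ with $\overline h_tq_n=q_nh_t$. Thus $\overline h_0=\id$, and $\beta$ lifts $\overline h_1$. Apply Lemma \ref{cylinder} to the semiprojective algebra $A_{\leq n}$ and the path $(\overline h_{1-t})$, with $a=q_n(a_j)$ and $b=a_j$. We obtain $s_k\colon A_{\leq n}\to A$ with
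\[q_ns_k\to\id\quad\text{and}\quad\limsup_kd(s_kq_n,\id_A)<\delta.\]
By Theorem \ref{close}(1) there is then a section $s$ of $q_n$ with $d(sq_n,\id_A)<\delta$. By Theorem \ref{enders} there is a retraction $r$ of $A_{\leq n}$ onto a 1-NCCW $B$, so close to the identity that $d(srq_n,\id_A)<\delta$. The map $srq_n$ is a retraction onto $s(B)\cong B$.

$(4)\Rightarrow(1)$: This follows from Theorem \ref{hanner}.

For the projective version it remains to see that, for semiprojective $A$, each of the additional conditions is equivalent to contractibility of $A$. If $A$ is contractible, then so are the spaces $\Hom(A,\M_N)$, all retracts of $A$ and the quotients $A_{\leq n}$. The latter are then projective, which gives $(E_n^+)$. Conversely, $\id_A$ is homotopic to a map which factors through a 1-NCCW, and hence through some $A_{\leq n}$. In (3) the algebra $A_{\leq n}$ is projective and so contractible. In (4) the 1-NCCW is contractible. In (2) every homomorphism from $A$ to a 1-NCCW is null-homotopic, as one sees by joining it to $0$ at the vertices and filling in a square over each edge. So $A$ is contractible in each case.

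Finally, the statement about stable rank is Theorem \ref{sr}. Each of the four projective conditions implies quasidiagonality, since projective algebras and locally subhomogeneous algebras are quasidiagonal.
\end{proof}

\subsection{Applications}

\subsubsection{Structural consequences}

\begin{corollary}
Let $A$ be a projective type I algebra, a semiprojective CCR algebra, or more generally a semiprojective algebra as in Theorem \ref{main}. Then:
\begin{enumerate}
\item $A$ is residually finite-dimensional, has stable rank one and has decomposition rank at most one.
\item $A$ is homotopy equivalent to a 1-NCCW. In particular $K_*(A)$ is finitely generated and $K_0(A)$ is free.
\item $\alpha\prim_n(A)$ is an AR for all but finitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (1) and (2) follow from \ref{main}(4), since 1-NCCWs have these properties. For (3), take a homotopy from $\id_A$ to an endomorphism with $n_0$-subhomogeneous image. For $n>n_0$ it induces a contraction of the ideal $\ker(A_{\leq n}\to A_{\leq n-1})\cong\C_0(\prim_n(A),\M_n)$. By $(E_n)$ and \cite[Theorem 2.3.11]{End14} this ideal is semiprojective. It is therefore projective, and the same theorem shows that $\alpha\prim_n(A)$ is an AR.
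\end{proof}

The next result needs no assumption of quasidiagonality.

\begin{corollary}
Let $X$ be a compact metrizable space. Then $\C(X)$ is a direct limit of a sequence of semiprojective $C^*$-algebras, each of type I or locally subhomogeneous, if and only if $\dim X\leq1$.
\end{corollary}

\begin{proof}
If $\dim X\leq1$, then $X$ is an inverse limit of finite graphs. Conversely, let $\C(X)=\varinjlim A_k$. Abelianization commutes with direct limits, so $X\sqcup\{\infty\}$ is the inverse limit of the spaces $\alpha\prim_1(A_k)$. These have dimension at most $1$ by Theorem \ref{dimension}, and hence so does their limit.
\end{proof}

\subsubsection{Two algebras with the same primitive ideal space}

In the subhomogeneous case, semiprojectivity depends only on $\prim(A)$ and the dimensions of its points. Enders also shows that it is equivalent to the existence of what we call an \emph{edge decomposition}. This means that $A=\varinjlim A_k$, where $A_0$ is a 1-NCCW,
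\[A_{k+1}=\{(a,g)\in A_k\oplus\C([0,1],\M_{n_k}):\pi_k(a)=g(0)\}\]
for some representation $\pi_k$ of $A_k$, and the connecting map sends $a$ to $(a,\pi_k(a)\otimes1)$. We show that neither statement extends to CCR algebras, even if the $n_k$ may be unbounded.

For $m\geq2$ put $F_1=\M_{m+1}$ and $F_{j+1}=\M_{m+2}(F_j)$, with $F_j$ embedded diagonally. For $\theta\in[0,m]$ let
\[Y(\theta)=\diag(\lambda_0,\dots,\lambda_m)\in F_1,\qquad\lambda_i=\Big(1-\frac\theta m\Big)\frac im+\frac\theta m\Big(\frac im\Big)^2.\]
The eigenvalues increase from $0$ to $1$ with gaps at most $2/m$, and $\|Y(\theta)-Y(\theta')\|\leq|\theta-\theta'|/(4m)$. The normalized traces at the endpoints are
\begin{equation}\label{traces}
\tr Y(0)=\frac12,\qquad\tr Y(m)=\frac13+\frac1{6m}.
\end{equation}
Let $x$ be the canonical generator of $C=\C_0(0,1]$, and consider the contractible 1-NCCW
\[D_m=\{(f,g)\in C\oplus\C([0,m],F_m):g(0)=f(Y(0)),\ g(\theta)\in F_j\text{ for }\theta\leq j\}.\]
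Let $r_m\colon D_m\to C$ be the first projection and $I_m$ its kernel. Write $\varrho_\theta$ for evaluation of $g$ at $\theta$. For $j-1<\theta\leq j$ this is an irreducible representation onto $F_j$. The element $x$ has the two positive contractive lifts
\[y_m=\big(x,\ \theta\mapsto Y(\theta)\big),\qquad y_m'=\big(x,\ \theta\mapsto Y(\min\{m\theta,m\})\big).\]
With $y=(y_m)$ and $y'=(y_m')$ we define subalgebras of $\prod_mD_m$ by
\[A=C^*(y)+\bigoplus_mI_m,\qquad A'=C^*(y')+\bigoplus_mI_m.\]
Both are extensions of $C$ by $\bigoplus I_m$, so all their irreducible representations are finite-dimensional.

\begin{lemma}\label{slow}
Define $s_m\colon C\to D_m$ by $s_m(x)=y_m$. There is a path $(h^m_t)$ of endomorphisms of $D_m$ from $\id$ to $s_mr_m$ with $r_mh^m_t=r_m$ and $\|h^m_t(y_m)-y_m\|\leq18/m$ for all $t$.
\end{lemma}

\begin{proof}
We begin with an absorption argument. Fix $1\leq j<m$ and write $Y(j)=\diag(\lambda_0,\dots,\lambda_m)$. There is a continuous path of unitaries $u(\lambda)\in\M_{m+2}$, $\lambda\in[0,1]$, with
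\[\|u(\lambda)(\lambda\oplus Y(j))u(\lambda)^*-0\oplus Y(j)\|\leq4/m.\]
To obtain it, start at $u(0)=1$ and, while $\lambda$ runs through $[\lambda_i,\lambda_{i+1}]$, interchange the entries $\lambda$ and $\lambda_i$ by a rotation. Let $Z$ be the image of $Y(j)$ in $F_j$. Then $Z^{\oplus(m+1)}$ is unitarily equivalent to $Y(j)\otimes1_{F_j}$. Make this identification, and for a positive contraction $z\in F_j$ put $w(z)=u(Z)^*u(z)\in F_{j+1}$, using functional calculus. This unitary depends continuously on $z$ and satisfies
\begin{equation}\label{absorb}
w(Z)=1,\qquad\big\|w(z)\big(z\oplus Z^{\oplus(m+1)}\big)w(z)^*-Z^{\oplus(m+2)}\big\|\leq8/m.
\end{equation}

We now construct a continuous family of homomorphisms $H(\theta,t)\colon D_m\to F_m$, with values in $F_j$ for $\theta\leq j$, such that
\[H(\theta,0)=\varrho_\theta,\qquad H(\theta,1)=\varrho_\theta s_mr_m,\qquad H(0,t)=\varrho_0.\]
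We require $\|H(\theta,t)(y_m)-Y(\theta)\|$ to be at most $18/m$ everywhere and at most $9/m$ for integral $\theta$. Then $h^m_t(b)=(r_m(b),H(\cdot,t)(b))$ is the desired path.

Suppose that $H$ is defined for $\theta\leq j$. It is then prescribed on three sides of the square $[j,j+1]\times[0,1]$. For $j=0$ we extend it by retracting the square onto these sides. For $j\geq1$ let $P_t=H(j,t)\colon D_m\to F_j$, and note that $P_0(y_m)=P_1(y_m)=Z$. Viewed in $F_{j+1}$, the middle one of the three sides is the path $P_t^{\oplus(m+2)}$. We deform it in two steps, keeping its endpoints fixed.

First deform it, through maps $P_{t_1}\oplus\cdots\oplus P_{t_{m+2}}$, to the path in which the summands move one after another. During this deformation the image of $y_m$ stays within $9/m$ of $Z^{\oplus(m+2)}$. On the new path, the moving summand sends $y_m$ to some $z$ and all others send it to $Z$. Next conjugate by $w(Z+\kappa(z-Z))$, with the moving summand in the role of the first, and let $\kappa$ increase from $0$ to $1$. This is continuous and fixes the endpoints, because $z=Z$ whenever a summand starts or stops moving. By \eqref{absorb} the image of $y_m$ stays within $17/m$ of $Z^{\oplus(m+2)}$, and it is within $8/m$ for $\kappa=1$.

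Define $H(j+1,\cdot)$ as the concatenation of the three sides, with the middle one replaced by its deformation. The deformation itself fills in the square. Since $Y$ varies by at most $1/(4m)$ on $[j,j+1]$, the required estimates hold.
\end{proof}

\begin{theorem}
There is a homeomorphism $\prim(A)\cong\prim(A')$ which preserves the dimensions of the irreducible representations. The algebra $A$ is projective but has no edge decomposition. The algebra $A'$ is not semiprojective.
\end{theorem}

\begin{proof}
As sets, both primitive ideal spaces are $(0,1]\sqcup\bigsqcup_m\prim(I_m)$. If a subset meets only finitely many $\prim(I_m)$, its closure is computed in a pullback of finitely many $D_m$ over $C$, which is a quotient of both algebras. Otherwise its closure contains $(0,1]$, because the eigenvalues of $Y(\theta)$ are $2/m$-dense, and the rest of the closure is computed in $\bigoplus I_m$. So the two topologies agree.

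For $n\geq2$, apply $h^m_t$ in the coordinates $m>n$ and the identity in the others. By Lemma \ref{slow} this defines a path of endomorphisms of $A$ whose diameter tends to $0$ as $n\to\infty$. It ends in a retraction onto $C^*(y)+\bigoplus_{m\leq n}I_m$. This algebra is the pullback of $D_2,\dots,D_n$ over $C$, a contractible 1-NCCW. So $A$ is projective by Theorem \ref{main}.

Suppose that $A=\overline{\bigcup A_k}$ is an edge decomposition. Choose $k$ and $b\in A_k$ with $\|b-y\|<1/20$. By induction on $l\geq k$, an irreducible representation of $A_l$ restricts on $A_k$ either to an irreducible representation or to one equivalent to $\pi_i|_{A_k}$ for some $k\leq i<l$. Every irreducible representation of $A$ is finite-dimensional, and so is irreducible on some $A_l$. Hence $\tr\sigma(b)$ takes only countably many values as $\sigma$ ranges over the irreducible representations of $A$ whose dimension exceeds that of all irreducible representations of $A_k$. For large $m$, the continuous function $\theta\mapsto\tr\varrho_\theta(b)$ on $[0,m]$ is therefore constant. This gives $|\tr Y(0)-\tr Y(m)|<1/10$, contrary to \eqref{traces}.

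Finally, consider the $(m+1)$-dimensional representations $\varrho_1$ and $\sigma$ of $A'$, where $\varrho_1$ factors through $D_m$, and $\sigma$ vanishes on $\bigoplus_lI_l$ and sends $y'$ to $Y(m)$. They agree on $C^*(y')$, so their distance tends to $0$ as $m\to\infty$. Any $(m+1)$-dimensional representation which does not vanish on $I_m$ is equivalent to some $\varrho_\theta$ with $0<\theta\leq1$. By compactness, the first point at which a path from $\varrho_1$ to $\sigma$ vanishes on $I_m$ is therefore equivalent to $\varrho_0$. By \eqref{traces}, the image of $y'$ moves by at least $1/6-1/(6m)$ along every such path. Thus $A'$ is not uniformly connected, and hence not semiprojective.
\end{proof}

\end{document}
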